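\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\sT}{\mathscr T}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Exact Mean-Square Stabilizability Thresholds for Multi-Input Linear Systems with Random Actuator Gains}
\author{Claude}
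\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study linear systems whose inputs are multiplied by white random gains: any number of independent gains in continuous time, and one common gain in discrete time. Mean-square stabilizability is shown to be equivalent to explicit inequalities that involve only eigenvalues and ranks. This gives the critical packet-loss probability of the modified algebraic Riccati equation for an arbitrary input matrix. Closed forms were known for input matrices that have rank one or are invertible. We also find the exact region of tolerable noise intensities in continuous time, and the best decay rate from each initial state. The proof rests on a trace or determinant identity, which in continuous time can be interpreted through the inverse Lyapunov energy of an infinite horizon backward equation, whose least average rate of change turns out not to depend on the Lyapunov matrix.

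\medskip
\noindent{\bf Keywords:} mean-square stabilizability, control-dependent noise, packet loss, modified algebraic Riccati equation, backward stochastic differential equation, infinite horizon.

\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 93E15, 93D15, 93B70, 15A24.

\section{Introduction}

Fix a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfying the usual conditions. We consider two controlled systems with state in $\R^n$ and initial state $X(0)=x$. The first is
\begin{equation}\tag{C}
dX(t)=\Big[AX(t)+\sum_{j=1}^NB_ju_j(t)\Big]dt+\sum_{j=1}^N\sigma_jB_ju_j(t)\,dW_j(t),\qquad t\ge0.
\end{equation}
Here $A\in\R^{n\times n}$, $B_j\in\R^{n\times m_j}$, $\sigma_j>0$, and $(W_1,\dots,W_N)$ is a standard $\mathbb F$-Brownian motion. The $j$th group of inputs thus acts through the gain $1+\sigma_j\dot W_j$. We write $u=(u_1,\dots,u_N)\in\R^m$ and $B=(B_1,\dots,B_N)$. The second system is
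\begin{equation}\tag{D}
X(t+1)=AX(t)+\theta(t)Bu(t),\qquad t=0,1,2,\dots,
\end{equation}
with $B\in\R^{n\times m}$. The real random variables $\theta(t)$ are identically distributed with finite positive variance, and $\theta(t)$ is $\mathcal F_{t+1}$-measurable and independent of $\mathcal F_t$. We put
$$\mu=\E\theta,\qquad \nu=\E\theta^2,\qquad \e=1-\mu^2/\nu\in(0,1].$$
If $\theta\in\{0,1\}$, then $\e$ is the probability that the control packet is lost. In both systems a {\it control} is any progressively measurable process that is square integrable on bounded time intervals.

\medskip
{\bf Problem (S).} Determine explicitly the noise levels for which the system can be stabilized in mean square.
\medskip

For packet losses, Problem (S) asks for the critical value $\e^*$ below which the modified algebraic Riccati equation (MARE, for short)
\begin{equation}\label{MARE}
P=Q+A^TPA-(1-\e)A^TPB(R+B^TPB)^{-1}B^TPA,\qquad Q>0,\ R>0,
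\end{equation}
has a solution $P\ge0$. Let $\rho(A)$ be the spectral radius of $A$. Let $M(A)=\prod_i\max\{1,|\lambda_i|\}$, where the eigenvalues $\lambda_i$ are repeated according to multiplicity.

The problem has a long history. Control-dependent noise was studied by Kleinman \cite{Kl} in 1969, by Haussmann \cite{Ha} in 1973 and by Willems--Willems \cite{WW} in 1976. Katayama \cite{Ka} considered the Riccati equation of (D) in 1976, and Ku--Athans \cite{KA} found an explicit threshold for invertible $B$ in 1977. In 2005, Elia \cite{El} expressed the single-input threshold through $M(A)$; a continuous-time counterpart for additive channel noise is in \cite{BMF}. The MARE became a basic tool of networked control through the work of Sinopoli et al.\ \cite{Si}, Imer--Y\"uksel--Ba\c sar \cite{IYB} and Schenato et al.\ \cite{Sc}. For a stabilizable pair $(A,B)$ with $\rho(A)>1$, the result in \cite{Sc} is
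\begin{equation}\label{old}
M(A)^{-2}\le\e^*\le\rho(A)^{-2},
\end{equation}
with equality on the left if $B$ has rank one, and on the right if $B$ is invertible. In general, $\e^*$ is computed there by quasi-convex optimization. Other tests of this numerical kind are given in \cite{AZ,QCSF}.

For independent channels, Xiao--Xie--Qiu \cite{XXQ} and Qiu--Gu--Chen \cite{QGC} found the least total capacity when the designer may distribute capacity among the channels. Their sufficient conditions come from Wonham's triangular decomposition. Chen--Wang--Qiu \cite{CWQ} obtained a majorization condition when the designer may mix the channels. The critical value of the Kalman filter with intermittent observations \cite{MS,PS} is a different quantity, because the filter sees each loss before it chooses its gain. To our knowledge, no closed form has been given for $\e^*$ with general $B$, or for the stabilizability region of (C) with general fixed channels.

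We give both. For an $A$-invariant subspace $V$, let $A_V$ be the map induced by $A$ on $\R^n/V$. Let $r_j(V)$ and $r(V)$ be the ranks of $B_j$ and $B$ modulo $V$. Theorem \ref{main} states that the system is stabilizable if and only if, for every invariant $V\ne\R^n$,
\begin{equation}\label{crit}
2\tr A_V<\sum_{j=1}^N\frac{r_j(V)}{\sigma_j^2}\quad\text{in case (C)},\qquad\quad
|\det A_V|^2\,\e^{\,r(V)}<1\quad\text{in case (D)}.
\end{equation}
When \eqref{crit} holds, a constant linear feedback stabilizes the system. When it fails, no control does. In particular, for almost every pair $(A,B)$ with $m$ inputs and $\rho(A)>1$,
\begin{equation}\label{generic}
\e^*=\min\big\{\rho(A)^{-2},\ M(A)^{-2/m}\big\}.
\end{equation}
For several independent gains in discrete time we obtain only a necessary condition and a sufficient condition. Example \ref{ex3} shows that the quantities in \eqref{crit} cannot decide that case.

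Our proof rests on a trace or determinant identity (Proposition \ref{inv}), which in case (C) can be interpreted through an idea of Sun--Yong--Zhang \cite[Proposition 3.4]{SYZ}. To solve a linear backward stochastic differential equation (BSDE, for short) on $[0,\infty)$, they take a Lyapunov matrix $P$ of the forward system, measure the backward state by $\ip{P^{-1}Y}{Y}$, and complete the square in the martingale integrand. We apply this to the adjoint of (C). The completed square is an orthogonal projection, and the trace of a projection is its rank. Hence the least average rate of change of the inverse energy is the same for every $P$. This restates the trace identity, which removes $P$ from the problem.

The form of \eqref{crit} recalls the data-rate conditions of Matveev--Savkin \cite{MSa}, the finiteness criterion for Brascamp--Lieb inequalities \cite{BCCT}, and King's stability condition \cite{Ki}. None of these results is used below.

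Section 2 contains the basic alternative between a stabilizing feedback and a quadratic obstruction. Section 3 treats the backward equation. Section 4 proves \eqref{crit} and determines the decay rates. Section 5 computes the thresholds, and Section 6 gives three examples.

\section{Preliminary Results}

We write $\Sn^n$ for the symmetric $n\times n$ matrices and $\dag$ for the Moore--Penrose inverse. To treat both systems together, put $N=1$ and $B_1=B$ in case (D), and let
$$\begin{array}{lll}
c_j=\sigma_j^{-2},&\kappa(F)=2\tr F&\text{in case (C)},\\[1mm]
c_1=\log(1/\e),&\kappa(F)=2\log|\det F|\in[-\infty,\infty)&\text{in case (D)}.
\end{array}$$
On the zero space we set $\kappa=0$. Let $\cB_j$ be the range of $B_j$; it may be $\{0\}$. The set of trajectories depends on $B_j$ only through $\cB_j$.

\begin{definition}
(i) The system is {\it stabilizable} if there are $\Theta\in\R^{m\times n}$ and $K,\delta>0$ such that $u=\Theta X$ gives $\E|X(t)|^2\le Ke^{-\delta t}|x|^2$ for all $x$ and $t$.

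(ii) A state $x$ is {\it recoverable} if some control gives $\liminf_{t\to\infty}\E|X(t)|^2=0$.
\end{definition}

An {\it invariant} subspace is a real $A$-invariant subspace. It is {\it proper} if it differs from $\R^n$, so $\{0\}$ is proper. An invariant subspace $V$ defines two smaller systems with the same noise.
\begin{itemize}
\item The {\it subsystem} on $V$ has state matrix $A|_V$ and input spaces $\cB_j\cap V$.
\item The {\it quotient} by $V$ has coefficients $A_V$ and $\pi B_j$. Here $\pi:\R^n\to\R^{\codim V}$ is onto with kernel $V$, and $A_V\pi=\pi A$.
\end{itemize}
Trajectories of the subsystem are trajectories of the system. If $X$ is a trajectory of the system, then $\pi X$ is one of the quotient. The system on the zero space counts as stabilizable.

\begin{definition}
For invariant subspaces $V\subseteq U$, let $A_{U/V}$ be the map induced on $U/V$, and put
$$\Delta(V,U)=\kappa(A_{U/V})-\sum_jc_j\big[\dim(\cB_j\cap U)-\dim(\cB_j\cap V)\big].$$
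The {\it excess} of $V$ is
$$\Delta(V)=\Delta(V,\R^n)=\kappa(A_V)-\sum_jc_jr_j(V),\qquad r_j(V)=\rank(\pi B_j).$$
\end{definition}

Thus \eqref{crit} reads $\Delta(V)<0$. Clearly $\Delta(\R^n)=0$, the function $\Delta$ takes finitely many values, and
\begin{equation}\label{add}
\Delta(V)=\Delta(V,U)+\Delta(U),\qquad V\subseteq U.
\end{equation}

For $P\in\Sn^n$ we introduce the quadratic form
$$q_P(x,u)=\begin{cases}
2\ip{Px}{Ax+Bu}+\sum_j\sigma_j^2\ip{PB_ju_j}{B_ju_j}&\text{in case (C)},\\[1mm]
\E\ip{P(Ax+\theta Bu)}{Ax+\theta Bu}-\ip{Px}{x}&\text{in case (D)}.
\end{cases}$$
For any control, It\^o's formula gives
\begin{equation}\label{ito}
\E\ip{PX(t)}{X(t)}=\ip{Px}{x}+\E\int_0^tq_P(X(s),u(s))\,ds.
\end{equation}
In case (D) the same holds, by conditioning, with a sum over $0\le s<t$.

Suppose $P\ge0$. Let $\Pi_j$ be the orthogonal projection onto the range of $P^{1/2}B_j$, and put
$$\Gamma_j(P)=P^{1/2}\Pi_jP^{1/2}=PB_j(B_j^TPB_j)^\dag B_j^TP.$$
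Minimizing over the vectors $P^{1/2}B_ju_j$ gives $\min_uq_P(x,u)=\ip{\sT(P)x}{x}$, where
\begin{equation}\label{T}
\sT(P)=\begin{cases}
PA+A^TP-\sum_jc_j\Gamma_j(P)&\text{in case (C)},\\[1mm]
A^T\big[P-(1-\e)\Gamma_1(P)\big]A-P&\text{in case (D)}.
\end{cases}
\end{equation}
The minimum is attained at a linear function of $x$, namely
\begin{equation}\label{fb}
u_j=-c_j(B_j^TPB_j)^\dag B_j^TPx\ \ \text{in case (C)},\qquad
u=-\frac\mu\nu(B^TPB)^\dag B^TPAx\ \ \text{in case (D)}.
\end{equation}

\begin{definition}
An {\it obstruction} is a nonzero $P\ge0$ with $q_P\ge0$, or equivalently with $\sT(P)\ge0$.
\end{definition}

By \eqref{ito}, an obstruction makes $\E\ip{PX(t)}{X(t)}$ nondecreasing under every control. The next lemma is a standard instance of semidefinite duality (compare \cite{AZ}). We prove it because the boundary case matters here.

\begin{lemma}\label{alt}
The following statements are equivalent:

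{\rm(i)} the system is stabilizable;

{\rm(ii)} $\sT(P)<0$ for some $P>0$;

{\rm(iii)} every state is recoverable;

{\rm(iv)} there is no obstruction.
\end{lemma}

\begin{proof}
Assume (i). Define $P>0$ by $\ip{Px}{x}=\E\int_0^\infty|X|^2dt$ along the closed-loop system, with a sum in case (D). Then $P$ solves the Lyapunov equation $q_P(x,\Theta x)=-|x|^2$, so $\sT(P)\le-I$. Conversely, under (ii), the feedback \eqref{fb} makes $\E\ip{PX}{X}$ decay exponentially, by \eqref{ito}. Thus (i) and (ii) are equivalent.

Clearly (i) implies (iii). If $P$ is an obstruction and $Px\ne0$, then $x$ is not recoverable. So (iii) implies (iv).

Assume (iv). Let $H_P\in\Sn^{n+m}$ be the matrix of $q_P$. Define a linear map $\Phi:\Sn^{n+m}\to\Sn^n$ by
$$\tr\big(P\,\Phi(\Sigma)\big)=\tr(H_P\Sigma)\qquad\text{for all }P\in\Sn^n.$$
Suppose the convex cone $\{\Phi(\Sigma):\Sigma\ge0\}$ contains no negative definite matrix. Separating it from the open cone of negative definite matrices gives a nonzero $P\ge0$ with $\tr(H_P\Sigma)\ge0$ for all $\Sigma\ge0$. This $P$ is an obstruction, contrary to (iv).

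Hence $\Phi(\Sigma)<0$ for some $\Sigma\ge0$. After a small perturbation we may assume $\Sigma>0$. Taking a Schur complement, we write
$$\Sigma=J\Sigma_0J^T+\begin{pmatrix}0&0\\0&\Sigma_1\end{pmatrix},\qquad
J=\begin{pmatrix}I\\ \Theta\end{pmatrix},\qquad \Sigma_0>0,\quad\Sigma_1>0.$$
Since $q_P(0,u)\ge0$ for all $P\ge0$, the image of the second summand under $\Phi$ is positive semidefinite. So the map $\mathcal L(S)=\Phi(JSJ^T)$ satisfies $\mathcal L(\Sigma_0)\le-\delta\Sigma_0$ for some $\delta\in(0,1)$.

By \eqref{ito}, the second moment $\E[XX^T]$ under $u=\Theta X$ evolves by $e^{t\mathcal L}$ in case (C) and by $(I+\mathcal L)^t$ in case (D). These linear maps preserve positive semidefiniteness. Therefore $e^{t\mathcal L}\Sigma_0\le e^{-\delta t}\Sigma_0$ in case (C), and $(I+\mathcal L)^t\Sigma_0\le(1-\delta)^t\Sigma_0$ in case (D). Since $xx^T\le K|x|^2\Sigma_0$ for a constant $K$, (i) follows.
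\end{proof}

An obstruction may be singular. The next lemma reduces it to a nonsingular one.

\begin{lemma}\label{kernel}
Let $P$ be an obstruction. Then $V=\ker P$ is a proper invariant subspace. Moreover, $P=\pi^T\bar P\pi$, where $\bar P>0$ is an obstruction for the quotient by $V$.
\end{lemma}

\begin{proof}
In case (C), let $x\in V$ and $y\in\R^n$. For all real $s$,
$$0\le q_P(x+sy,0)=2s\ip{Py}{Ax}+2s^2\ip{Py}{Ay}.$$
Hence $\ip{Py}{Ax}=0$ for all $y$, that is, $Ax\in V$.

In case (D), the inequality $q_P(x,0)\ge0$ gives $P\le A^TPA$. So the preimage $A^{-1}V$ is contained in $V$. It is the kernel of $PA$, so its dimension is at least $n-\rank P=\dim V$. Thus $A^{-1}V=V$, and $AV\subseteq V$.

In both cases $P=\pi^T\bar P\pi$ with $\bar P>0$. The form $\bar q$ of the quotient satisfies $\bar q_{\bar P}(\pi x,u)=q_P(x,u)\ge0$.
\end{proof}

\section{Linear BSDEs and the Inverse Energy}

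The adjoint of (C) is the following BSDE, with one constraint for each channel:
\begin{equation}\label{BSDE}
dY=-A^TY\,dt+\sum_jZ_j\,dW_j,\qquad B_j^T(Y+\sigma_jZ_j)=0\quad(1\le j\le N),\qquad t\ge0.
\end{equation}
An {\it adapted solution} consists of a continuous adapted process $Y$ with $\E|Y(0)|^2<\infty$, and progressively measurable processes $Z_j$ that are square integrable on bounded intervals. The constraints hold a.e., a.s. They ensure that $\E\ip{Y(t)}{X(t)}$ is constant under every control.

For $P>0$, in either case (C) or (D), we put
$$\widetilde A=P^{1/2}AP^{-1/2},\qquad G=P^{-1/2}\sT(P)P^{-1/2}.$$
By \eqref{T},
\begin{equation}\label{G}
G=\widetilde A+\widetilde A^T-\sum_jc_j\Pi_j\ \ \text{in case (C)},\qquad
I+G=\widetilde A^T\big[I-(1-\e)\Pi_1\big]\widetilde A\ \ \text{in case (D)}.
\end{equation}
The next identity is the computation of \cite[Proposition 3.4]{SYZ}, adapted to the constraints in \eqref{BSDE}.

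\begin{proposition}\label{energy}
Let $P>0$ and let $(Y,Z)$ be an adapted solution of \eqref{BSDE}. Put $\eta=P^{-1/2}Y$ and $\zeta_j=P^{-1/2}Z_j$. Then, for a.e.\ $t$,
\begin{equation}\label{en}
\frac d{dt}\E\ip{P^{-1}Y}{Y}=-\E\ip{G\eta}{\eta}+\sum_j\E|(I-\Pi_j)\zeta_j|^2.
\end{equation}
\end{proposition}

\begin{proof}
We have $\ip{P^{-1}Y}{Y}=|\eta|^2$ and $d\eta=-\widetilde A^T\eta\,dt+\sum_j\zeta_jdW_j$. The $j$th constraint is equivalent to $\Pi_j\zeta_j=-\sigma_j^{-1}\Pi_j\eta$. Hence
$$|\zeta_j|^2=c_j\ip{\Pi_j\eta}{\eta}+|(I-\Pi_j)\zeta_j|^2.$$
Now apply It\^o's formula to $|\eta|^2$ and use \eqref{G}.
\end{proof}

So $-\ip{G\eta}{\eta}$ is the least rate at which the inverse energy can change. Its average over a standard Gaussian vector $\eta$ is $-\tr G$. The whole paper rests on the fact that this average does not depend on $P$. In discrete time a determinant replaces the trace.

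\begin{proposition}\label{inv}
For every $P>0$,
$$\tr G=\Delta(\{0\})\ \ \text{in case {\rm(C)}},\qquad
\det(I+G)=e^{\Delta(\{0\})}\ \ \text{in case {\rm(D)}}.$$
Consequently, $\sT(P)<0$ implies $\Delta(\{0\})<0$, and $\sT(P)\ge0$ implies $\Delta(\{0\})\ge0$.
\end{proposition}

\begin{proof}
The matrix $\widetilde A$ is similar to $A$. Since $P>0$, the projection $\Pi_j$ has the same rank as $B_j$. Thus \eqref{G} gives
$$\tr G=2\tr A-\sum_jc_j\rank B_j\ \ \text{in case (C)},\qquad
\det(I+G)=|\det A|^2\e^{\,\rank B}\ \ \text{in case (D)}.$$
In case (C) the last assertion follows at once. In case (D) we have $I+G\ge0$. Its eigenvalues lie in $[0,1)$ if $\sT(P)<0$, and in $[1,\infty)$ if $\sT(P)\ge0$.
\end{proof}

Identity \eqref{en} also shows that obstructions correspond to bounded solutions of the adjoint equation.

\begin{theorem}
System {\rm(C)} is stabilizable if and only if every adapted solution of \eqref{BSDE} with $\sup_t\E|Y(t)|^2<\infty$ has $Y=0$.
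\end{theorem}

\begin{proof}
If (C) is stabilizable, Lemma \ref{alt} gives $P>0$ with $G\le-\delta I$ for some $\delta>0$. By \eqref{en}, the function $e^{-\delta t}\E\ip{P^{-1}Y(t)}{Y(t)}$ is nondecreasing. If $\E|Y|^2$ is bounded, this function tends to zero, so it vanishes identically.

If (C) is not stabilizable, take $V$ and $\bar P$ from Lemmas \ref{alt} and \ref{kernel}. Form $\widetilde A$, $\Pi_j$ and $G\ge0$ for the quotient and the matrix $\bar P$. Solve
$$d\eta=-\widetilde A^T\eta\,dt-\sum_j\sigma_j^{-1}\Pi_j\eta\,dW_j$$
with a deterministic $\eta(0)\ne0$. Then $\frac d{dt}\E|\eta|^2=-\E\ip{G\eta}{\eta}\le0$. Since $A^T\pi^T=\pi^TA_V^T$, the processes
$$Y=\pi^T\bar P^{1/2}\eta,\qquad Z_j=-\sigma_j^{-1}\pi^T\bar P^{1/2}\Pi_j\eta$$
form a nonzero solution of \eqref{BSDE} that is bounded in mean square.
\end{proof}

\section{Stabilizability and Recoverable States}

We can now prove our main result.

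\begin{theorem}\label{main}
In each of the cases {\rm(C)} and {\rm(D)}, the system is stabilizable if and only if $\Delta(V)<0$ for every proper invariant subspace $V$.
\end{theorem}

\begin{proof}
{\it Necessity.} Let the system be stabilizable and let $V$ be proper and invariant. Projecting trajectories by $\pi$ shows that every state of the quotient is recoverable. By Lemma \ref{alt}, the quotient has a matrix $\bar P>0$ with $\bar\sT(\bar P)<0$, where $\bar\sT$ is its operator \eqref{T}. The excess of the zero subspace in the quotient is $\Delta(V)$. So Proposition \ref{inv}, applied to the quotient, gives $\Delta(V)<0$.

{\it Sufficiency.} Suppose the system is not stabilizable. By Lemma \ref{alt} it has an obstruction. By Lemma \ref{kernel}, the kernel $V$ of this obstruction is proper and invariant, and the quotient by $V$ has a matrix $\bar P>0$ with $\bar\sT(\bar P)\ge0$. Proposition \ref{inv}, applied to the quotient, gives $\Delta(V)\ge0$.
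\end{proof}

Applied to the subsystem on an invariant subspace $U$, the theorem says that this subsystem is stabilizable if and only if $\Delta(V,U)<0$ for all invariant $V\subsetneq U$.

We next ask which states can be recovered when the criterion fails. The following lemma uses the familiar argument behind Harder--Narasimhan filtrations.

\begin{lemma}\label{HN}
Among the invariant subspaces that maximize $\Delta$, there is one, $V_*$, that is contained in all the others. The subsystem on $V_*$ is stabilizable, and $V_*$ contains every invariant subspace whose subsystem is stabilizable.
\end{lemma}

\begin{proof}
The maximum exists, and it is at least $\Delta(\R^n)=0$. Let $V_*$ be a maximizer of least dimension. For invariant $V\subsetneq V_*$ we have $\Delta(V)<\Delta(V_*)$, so $\Delta(V,V_*)<0$ by \eqref{add}. Hence the subsystem on $V_*$ is stabilizable.

Let $V'$ be any maximizer, and let $U$ be invariant with a stabilizable subsystem. Suppose $U\not\subseteq V'$. Then $\Delta(U\cap V',U)<0$. The maps induced by $A$ on $U/(U\cap V')$ and on $(U+V')/V'$ are similar. Also, $(\cB_j\cap U)+(\cB_j\cap V')\subseteq\cB_j\cap(U+V')$, and therefore
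$$\dim\big(\cB_j\cap(U+V')\big)-\dim(\cB_j\cap V')\ge\dim(\cB_j\cap U)-\dim(\cB_j\cap U\cap V').$$
It follows that $\Delta(V',U+V')\le\Delta(U\cap V',U)<0$. Since $\Delta(V')$ is finite, \eqref{add} gives $\Delta(U+V')>\Delta(V')$, a contradiction.

Thus $U\subseteq V'$. Taking $U=V_*$ proves the first assertion, and taking $V'=V_*$ proves the last.
\end{proof}

\begin{theorem}\label{states}
A state $x$ is recoverable if and only if $x\in V_*$. One linear feedback makes $\E|X(t)|^2$ decay exponentially for all $x\in V_*$.
\end{theorem}

\begin{proof}
The subsystem on $V_*$ is stabilizable. This gives the ``if'' part and the last assertion.

Conversely, let $(X,u)$ start from $x$ and satisfy $\liminf\E|X(t)|^2=0$. Say that an invariant subspace $U$ {\it carries} $(X,u)$ if $X(t)\in U$ a.s.\ for every $t$, and $B_ju_j\in U$ a.e., a.s.\ for every $j$. In case (D), ``a.e.'' means for every $t$. The space $\R^n$ carries $(X,u)$. Choose a carrying subspace $U$ of least dimension. Then $X$ is a trajectory of the subsystem on $U$.

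Suppose this subsystem is not stabilizable. It then has an obstruction $P$, whose kernel $V\subsetneq U$ is invariant by Lemma \ref{kernel}. The function $\E\ip{PX(t)}{X(t)}$ is nonnegative and nondecreasing, and its lower limit is zero. Hence it vanishes, and $X(t)\in V$ a.s.\ for every $t$.

Let $\pi$ be the quotient map with kernel $V$. In case (C), the continuous semimartingale $\pi X$ is zero, and so is its quadratic variation $\sum_j\sigma_j^2\int_0^t|\pi B_ju_j|^2ds$. In case (D), we have $\theta(t)\pi Bu(t)=0$, and independence gives $\nu\,\E|\pi Bu(t)|^2=0$. In both cases $V$ carries $(X,u)$, contrary to the choice of $U$.

So the subsystem on $U$ is stabilizable. By Lemma \ref{HN}, $x\in U\subseteq V_*$.
\end{proof}

Define the best mean-square exponent from $x$ by
$$\chi(x)=\inf_u\,\liminf_{t\to\infty}\frac1t\log\E|X(t)|^2\in[-\infty,\infty).$$

\begin{corollary}\label{rate}
For $\alpha\in\R$, the set $\{x:\chi(x)<\alpha\}$ is the smallest invariant subspace that maximizes $\Delta(V)-\alpha\codim V$. In particular,
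$$\sup_x\chi(x)=\max_{V\ \rm proper\ invariant}\frac{\Delta(V)}{\codim V}.$$
\end{corollary}

\begin{proof}
The processes $e^{-\alpha t/2}X(t)$ are the trajectories of the system in which $A$ is replaced by $A-\frac\alpha2I$ in case (C), and by $e^{-\alpha/2}A$ in case (D). This system has the same invariant subspaces, and its excess is $\Delta(V)-\alpha\codim V$.

If $\chi(x)<\alpha$, then $x$ is recoverable for the new system. If $x$ is recoverable for the new system, it is exponentially so by Theorem \ref{states}, and $\chi(x)<\alpha$. Theorem \ref{states} now gives the first assertion. By Theorem \ref{main}, $\chi<\alpha$ everywhere exactly when $\Delta(V)<\alpha\codim V$ for all proper invariant $V$. This gives the second.
\end{proof}

\begin{remark}
For $N=1$, system (C) is the system $[A,0;B,\sigma_1B]$ in the notation of \cite{SYZ}. Theorem \ref{main} decides their standing hypothesis of $L^2$-stabilizability for this class. Theorem \ref{states} identifies the initial states for which their set of admissible controls is nonempty.
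\end{remark}

\section{Critical Loss Probabilities and Channel Capacities}

We begin with packet losses, so $\theta\in\{0,1\}$ and $\mathbb P(\theta=0)=\e\in(0,1)$. A pair $(A,B)$ is called stabilizable if the noiseless system is. This is necessary for the noisy system to be stabilizable, as one sees by taking expectations. Let $E$ be the spectral subspace of $A$ for the eigenvalues of modulus at most one.

\begin{theorem}\label{loss}
Let $(A,B)$ be stabilizable and $\rho(A)>1$. Put
\begin{equation}\label{eps}
\e^*=\min\big\{|\det A_V|^{-2/r(V)}:\ V\text{ invariant},\ E\subseteq V\ne\R^n\big\}.
\end{equation}
Then the following statements are equivalent:

{\rm(i)} $\e<\e^*$;

{\rm(ii)} system {\rm(D)} is stabilizable;

{\rm(iii)} the MARE \eqref{MARE} has a solution $P\ge0$.
\end{theorem}

\begin{proof}
If $V$ is proper and $r(V)=0$, then the quotient is uncontrolled, so all eigenvalues of $A_V$ have modulus less than one. In particular $r(V)\ge1$ in \eqref{eps}. Thus (i) says that $\Delta(V)<0$ for all proper invariant $V\supseteq E$. By Theorem \ref{main}, (ii) implies (i).

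Assume (i). Let $V$ be any proper invariant subspace, and put $V'=V+E$. Then $|\det A_V|\le|\det A_{V'}|$ and $r(V)\ge r(V')$. If $V'$ is proper, then $\Delta(V)\le\Delta(V')<0$. If $V'=\R^n$, then $|\det A_V|\le1$, and either $r(V)\ge1$ or $|\det A_V|<1$. So again $\Delta(V)<0$. Theorem \ref{main} gives (ii).

The equivalence of (ii) and (iii) is known (see \cite{Sc}), and the proof is short. For $P\ge0$, the right side $\Psi(P)$ of \eqref{MARE} satisfies
$$\ip{\Psi(P)x}{x}=\min_u\big\{\ip{Qx}{x}+(1-\e)\ip{Ru}{u}+\E\ip{P(Ax+\theta Bu)}{Ax+\theta Bu}\big\}.$$
A fixed point $P\ge0$ therefore has $P\ge Q>0$ and $\sT(P)\le-Q$. Lemma \ref{alt} then gives (ii). Conversely, under (ii), the iterates $\Psi^k(0)$ increase and are bounded by the infinite horizon cost of a stabilizing feedback. Their limit solves \eqref{MARE}.
\end{proof}

If $B$ has rank one, then $r(V)=1$ in \eqref{eps}, and $\e^*=M(A)^{-2}$. If $B$ is invertible, then $r(V)=\codim V$, and $\e^*=\rho(A)^{-2}$. These are the two equality cases of \eqref{old}. For simple eigenvalues the formula becomes a finite one.

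\begin{corollary}\label{simple}
In Theorem \ref{loss}, suppose the eigenvalues $\lambda_1,\dots,\lambda_l$ of modulus greater than one are algebraically simple. Let $w_i^T$ be corresponding left eigenvectors. Then
$$\e^*=\min_I\Big(\prod_{i\in I}|\lambda_i|\Big)^{-2/r_I},\qquad r_I=\rank\{w_i^TB:i\in I\},$$
where $I$ runs over the nonempty index sets closed under complex conjugation. If any $\min\{l,m\}$ of the rows $w_i^TB$ are linearly independent, then \eqref{generic} holds. This is the case for almost every $(A,B)$ with $\rho(A)>1$.
\end{corollary}

\begin{proof}
The subspaces in \eqref{eps} are $V=\{x:w_i^Tx=0,\ i\in I\}$. This gives the first formula.

Under the independence assumption, $r_I=\min\{|I|,m\}$. Put $p_I=(\prod_{i\in I}|\lambda_i|)^{1/r_I}$. If $|I|\le m$, then $p_I\le\rho(A)$. If $|I|\ge m$, then $p_I\le M(A)^{1/m}$. On the other hand, $p_I\ge\rho(A)$ when $I$ consists of a dominant eigenvalue and its conjugate. Also $p_I\ge M(A)^{1/m}$ when $I=\{1,\dots,l\}$. This proves \eqref{generic}.

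Almost every $A$ has simple eigenvalues. For such an $A$, each minor of the matrix whose rows are $w^TB$, with $w^T$ running over a left eigenbasis, is a nonzero polynomial in $B$. For almost every $B$ none of these minors vanishes. Then $(A,B)$ is controllable and the independence assumption holds.
\end{proof}

In (D), the actuator applies zero when a packet is lost. A common alternative is to hold the previous input:
\begin{equation}\label{hold}
X(t+1)=AX(t)+Bv(t),\qquad v(t)=\theta(t)u(t)+(1-\theta(t))v(t-1).
\end{equation}
The costs of the two rules are compared in \cite{Sc2}. Their thresholds coincide.

\begin{corollary}
Under the assumptions of Theorem \ref{loss}, system \eqref{hold}, with state $(X(t),v(t-1))$, is stabilizable if and only if $\e<\e^*$.
\end{corollary}

\begin{proof}
With the control $u(t)-v(t-1)$, system \eqref{hold} has the form (D) with
$$\hat A=\begin{pmatrix}A&B\\0&I\end{pmatrix},\qquad \hat B=\begin{pmatrix}B\\I\end{pmatrix}.$$
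If $A+BK$ is stable, then so is $\hat A+\hat B(K,-I)$. So Theorem \ref{loss} applies to $(\hat A,\hat B)$.

Let $\pi$ be the quotient map with kernel $E$, and put $\hat\pi(x,v)=\pi x+(A_E-I)^{-1}\pi Bv$. Then $\hat\pi$ is onto, and
$$\hat\pi\hat A=A_E\hat\pi,\qquad \hat\pi\hat B=A_E(A_E-I)^{-1}\pi B.$$
By a count of eigenvalues, $\ker\hat\pi$ is the spectral subspace of $\hat A$ for the closed unit disc. The invertible matrix $A_E(A_E-I)^{-1}$ maps each $A_E$-invariant subspace onto itself. Hence the determinants and ranks in \eqref{eps} are the same for $(\hat A,\hat B)$ and for $(A,B)$.
\end{proof}

We turn to (C) with scalar channels, so each $B_j=b_j$ is a column. For $S\subseteq\{1,\dots,N\}$, let $V_S$ be the smallest invariant subspace containing all $b_j$ with $j\notin S$. Put
$$h(S)=\sum_\lambda\max\{\operatorname{Re}\lambda,0\},$$
where $\lambda$ runs over the eigenvalues of $A_{V_S}$, with multiplicity. Thus $h(S)$ is the instability that only the channels in $S$ can reach.

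\begin{theorem}\label{region}
System {\rm(C)} with scalar channels is stabilizable if and only if $(A,B)$ is stabilizable and
\begin{equation}\label{poly}
\sum_{j\in S}\sigma_j^{-2}>2h(S)\qquad\text{for every nonempty }S\subseteq\{1,\dots,N\}.
\end{equation}
\end{theorem}

\begin{proof}
{\it Necessity.} Taking expectations shows that $(A,B)$ is stabilizable. If $h(S)=0$, then \eqref{poly} is trivial. Otherwise, let $V$ be the sum of $V_S$ and the spectral subspace of $A$ for $\operatorname{Re}\lambda\le0$. Then $V$ is proper, $\tr A_V=h(S)$, and $r_j(V)=0$ for $j\notin S$. Also $r_j(V)\le1$ for all $j$. So $\Delta(V)<0$ gives \eqref{poly}.

{\it Sufficiency.} Let $V$ be proper and invariant, and put $S=\{j:b_j\notin V\}$. If $S$ is empty, then $A_V$ is stable, so $\Delta(V)=2\tr A_V<0$. Otherwise $V\supseteq V_S$, so $\tr A_V\le h(S)$. Then \eqref{poly} gives $\Delta(V)<0$. Theorem \ref{main} applies.
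\end{proof}

\begin{remark}\label{wonham}
Let $(A,B)$ be stabilizable. We have $V_{S\cap S'}=V_S+V_{S'}$ and $V_{S\cup S'}\subseteq V_S\cap V_{S'}$. Hence $h$ is increasing and supermodular, with $h(\varnothing)=0$. By Edmonds' description of polymatroids \cite{Ed}, the closure of the region \eqref{poly}, in the variables $c_j=\sigma_j^{-2}$, is $\R_+^N$ plus the convex hull of the points
$$c_{j_k}=2h(\{j_k,\dots,j_N\})-2h(\{j_{k+1},\dots,j_N\}),\qquad 1\le k\le N.$$
There is one point for each ordering $j_1,\dots,j_N$ of the channels. These are the allocations that Wonham's decomposition produces, as in \cite{XXQ,QGC}. Theorem \ref{region} shows that the true region is obtained by taking their convex hull.
\end{remark}

Finally, consider independent scalar channels in discrete time:
\begin{equation}\label{multi}
X(t+1)=AX(t)+\sum_{j=1}^N\theta_j(t)b_ju_j(t).
\end{equation}
Each $\theta_j$ is as in (D), and $\theta_1(t),\dots,\theta_N(t),\mathcal F_t$ are independent. Assume that $s_j=(\E\theta_j)^2/\operatorname{Var}\theta_j>0$. Here the method gives two bounds, and they do not coincide.

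\begin{proposition}\label{bounds}
System \eqref{multi} is stabilizable if
$$|\det A_V|^2<1+\sum_{j:\,b_j\notin V}s_j\qquad\text{for every proper invariant }V,$$
and only if
$$|\det A_V|^2<\prod_{j:\,b_j\notin V}(1+s_j)\qquad\text{for every proper invariant }V.$$
\end{proposition}

\begin{proof}
Define $q_P$ as the expected one-step increment of $\ip{PX}{X}$. For $P\ge0$ and $v_j=(\E\theta_j)P^{1/2}b_ju_j$,
$$q_P(x,u)+\ip{Px}{x}=\Big|P^{1/2}Ax+\sum_jv_j\Big|^2+\sum_j\frac{|v_j|^2}{s_j}.$$
Put $F=I+\sum_js_j\Pi_j$. The minimum over $u$ is attained at $v_j=-s_j\Pi_jF^{-1}P^{1/2}Ax$. This gives
$$P+\sT(P)=A^TP^{1/2}F^{-1}P^{1/2}A.$$
The proofs of Lemmas \ref{alt} and \ref{kernel} apply without change. For $P>0$ we now have
\begin{equation}\label{detF}
\det(I+G)=|\det A|^2/\det F,\qquad 1+\sum_{j:\,b_j\ne0}s_j\le\det F\le\prod_{j:\,b_j\ne0}(1+s_j).
\end{equation}
The bounds follow from $\det(I+H)\ge1+\tr H$ and $\det(I+H+H')\le\det(I+H)\det(I+H')$, valid for $H,H'\ge0$. Repeat the proof of Theorem \ref{main}, with \eqref{detF} in place of Proposition \ref{inv}. The upper bound on $\det F$ gives the necessary condition, and the lower bound gives the sufficient one.
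\end{proof}

\section{Examples}

The first two examples lie outside the cases covered by the earlier closed forms. The third shows where an exact criterion of our type stops.

\begin{example}
Consider (D) with packet losses and
$$A=\diag(2,3,4),\qquad B=\begin{pmatrix}1&0\\0&1\\1&1\end{pmatrix}.$$
The bounds \eqref{old} give $1/576\le\e^*\le1/16$. Corollary \ref{simple} gives $\e^*=1/24$. The obstruction at the threshold can be checked by hand. Let
$$P=\begin{pmatrix}1/5&1/3&-1/2\\1/3&3/5&-1\\-1/2&-1&2\end{pmatrix}>0,\qquad z=(1,1,-1)^T.$$
Since $z$ spans $\ker B^T$ and $\ip{P^{-1}z}{z}=23$, we have $P-\Gamma_1(P)=zz^T/23$. At $\e=1/24$,
$$\sT(P)=\tfrac1{24}A^T(P+zz^T)A-P=0.$$

Now let the rows of $B$ be $(1,0)$, $(1,\tau)$ and $(0,1)$. Then $\e^*=1/24$ for every $\tau\ne0$, while $\e^*=1/36$ for $\tau=0$. So an arbitrarily weak coupling raises the threshold by a fixed amount.
\end{example}

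\begin{example}
Consider (C) with $A=\diag(1,2,3)$, $b_1=(1,1,0)^T$ and $b_2=(0,1,1)^T$. Here $h(\{1\})=1$, $h(\{2\})=3$ and $h(\{1,2\})=6$. By Theorem \ref{region}, the system is stabilizable if and only if
$$c_1>2,\qquad c_2>6,\qquad c_1+c_2>12.$$
The two Wonham allocations of Remark \ref{wonham} are $(6,6)$ and $(2,10)$. The point $(c_1,c_2)=(5,8)$ dominates neither of them, yet the system is stabilizable there. At this point Corollary \ref{rate} gives $\sup_x\chi(x)=-1/3$.
\end{example}

\begin{example}\label{ex3}
Consider \eqref{multi} with $A=\diag(\lambda,-\lambda)$, $\lambda>1$, and two independent channels that each lose half of their packets. Then $s_1=s_2=1$. Let $b_1=(1,1)^T$, and let $b_2$ be either $(1,1)^T$ or $(1,-1)^T$. For both choices, no proper invariant subspace contains $b_1$ or $b_2$. By Proposition \ref{bounds}, $\lambda^4<3$ is sufficient and $\lambda^4<4$ is necessary.

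If $b_2=(1,1)^T$, then $\det F=3$ for every $P>0$. By Lemma \ref{alt} and \eqref{detF}, the system is stabilizable exactly when $\lambda^4<3$.

If $b_2=(1,-1)^T$, then $\sT(I)=(\lambda^2/2-1)I$. So the system is stabilizable exactly when $\lambda^4<4$.

Both bounds of Proposition \ref{bounds} are therefore attained. The two systems have the same maps $A_V$, the same ranks $r_j(V)$ and the same noise, so these data cannot decide the stabilizability of \eqref{multi}.
\end{example}

\end{document}
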